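\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\est}{\tilde\delta}

\begin{document}
\mainmatter
\title{A Short Proof of Near Linear Time\\ Diameter Approximation in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Weimann and Yuster that
the diameter of an undirected planar graph with non-negative edge lengths can be
$(1+\varepsilon)$-approximated in near-linear time. The algorithm takes
$O(n\log^2 n/\varepsilon^2+n\cdot 2^{O(1/\varepsilon)})$ time.
\end{abstract}

\section{Introduction}

The diameter problem asks how far apart two vertices of a graph can be. In a
weighted planar graph on $n$ vertices it can be solved in $O(n^2)$ time by
computing all distances~\cite{Frederickson}. Cabello~\cite{Cabello} gave the
first truly subquadratic algorithm, and the best bound today is
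$\tilde O(n^{3/2})$, by Zheng and Prigan~\cite{ZP}.

Near-linear time is known only for approximation. Weimann and Yuster~\cite{WY}
proved that, in the undirected case, a factor of $1+\varepsilon$ can be achieved
in $O(n\log^4 n/\varepsilon^4+n\cdot 2^{O(1/\varepsilon)})$ time. We give a
simpler proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be a connected undirected planar graph with $n$ vertices, non-negative
edge lengths and diameter $d$. For every $\varepsilon>0$, a number $d'$ with
$d\le d'\le(1+\varepsilon)d$ can be computed deterministically in
$O(n\log^2 n/\varepsilon^2+n\cdot 2^{O(1/\varepsilon)})$ time.
\end{theorem}

\paragraph{\bf Summary of the Algorithm.}
We fix one shortest-path tree and recursively split the vertex set along pairs of
its paths. Each pair of paths carries $O(1/\varepsilon)$ \emph{portals}. We then
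pass over the splits twice. The first pass runs Dijkstra's algorithm once per
portal, inside the set being split. This yields an estimate for every distance in
$G$. The second pass describes each vertex of the set by its rounded estimates to
the portals. Only $2^{O(1/\varepsilon)}$ descriptions are possible, so we can try
all pairs of them to approximate the largest distance across the split.

\paragraph{\bf Related Work.}
Common portals, rounding, and the count of $2^{O(1/\varepsilon)}$ rounded vectors
are ideas of~\cite{WY}. Much of the work there goes into making the recursion
possible. Each side of a separator is rebuilt as a smaller planar graph that
nearly preserves distances. This takes a second, denser set of portals, unique
shortest paths, a planarity-preserving contraction of the separator, marked
vertices, and an invariant for the error that accumulates over the levels. None
of these is needed here, since we never rebuild the graph.

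Later algorithms make the dependence on $1/\varepsilon$ polynomial by adding
tools to this divide and conquer scheme: Voronoi diagrams in Chan and
Skrepetos~\cite{CS}, and VC-dimension in Li and Parter~\cite{LP}, whose
distributed algorithms also use distance labels. The work closest to ours is
W{\l}odarczyk's algorithm for apex-minor-free graphs~\cite{Wlodarczyk}. It
already follows the plan of building an approximate distance oracle first and
using it to find few representative vertices. It rests on the local treewidth
property and on VC set systems. In their place we use Lemmas~\ref{lem:split}
and~\ref{lem:count}, each of which has a direct proof of a few lines.

Separating along two tree paths is due to Lipton and Tarjan~\cite{LT}, and
decomposing along the dual tree is standard (see, e.g.,~\cite{Eppstein}).
Lemma~\ref{lem:split} is an undirected counterpart of the separator system of An,
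Kadria, Mulzer and Roditty~\cite{AKMR}, who also keep one tree and recurse on
vertex sets. Their algorithm handles digraphs, using range searching, but its
$O(n\log^{O(1/\varepsilon)}n)$ running time does not give the bound
of~\cite{WY}. Lemma~\ref{lem:est} is a bare additive version of the oracles of
Thorup~\cite{Thorup} and Klein~\cite{Klein} (see also~\cite{KST}). Thus the
ingredients are known. Our contribution is a proof that needs each of them only
in its most elementary form. From the literature it takes just single-source
shortest paths and the linear-time embedding and triangulation of a planar graph.

\section{The Algorithm}

We may assume that $G$ is simple and that $n\ge3$. Let $\delta(u,v)$ denote the
distance in $G$. Compute a shortest-path tree $T$ from an arbitrary root $r$, and
let $x=\max_v\delta(r,v)$, so that $x\le d\le 2x$. This takes $O(n)$
time~\cite{HKRS}. If $x=0$ or $\varepsilon\ge1$, we return $2x$. Otherwise we put
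$k=\lceil 8/\varepsilon\rceil$ and scale the lengths so that $x=k$. All distances
are now at most $2k$, and $8\le\varepsilon d$. It therefore suffices to find $d'$
with
\[
d\le d'\le d+8 .
\]

The \emph{level} of a vertex $w$ is
$\lambda(w)=\lfloor\delta(r,w)\rfloor\in\{0,\dots,k\}$. A \emph{root path} is a
path of $T$ that starts at $r$. The \emph{portal} $\pi(w)$ is the first vertex of
level $\lambda(w)$ on the root path to $w$. Hence
\begin{equation}\label{eq:portal}
\delta(w,\pi(w))\le 1 .
\end{equation}
One traversal of $T$ computes $\pi$. The vertices of a root path have at most
$k+1$ portals, one for each level that occurs on it. We can list them in $O(k)$
time by starting at the end of the path and alternately moving to the portal and
to the parent.

\subsection{Split the vertices along root paths}

A \emph{split} consists of two disjoint, possibly empty, vertex sets $A,B$ and
two root paths $P,Q$, given by their endpoints, such that every path in $G$ from
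$A$ to $B$ contains a vertex of $P\cup Q$. Its \emph{piece} is $U=A\cup B$, and
its \emph{portal set} is $S=\{\pi(w): w\in P\cup Q\}$. Note that $|S|\le 2k+2$
and that $S$ need not lie in $U$.

\begin{lemma}\label{lem:split}
In $O(n\log n)$ time we can find $O(n)$ splits such that
\begin{enumerate}
\item[(a)] every vertex lies in the pieces of $O(\log n)$ splits, and
\item[(b)] for every set $X$ of at least two vertices, some split has
$X\subseteq A\cup B$ with $X$ meeting both $A$ and $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed and triangulate $G$ in linear time (see~\cite{LT}). The added edges are
used only in this proof. Form a graph $T^*$ on the faces by joining, for each
edge $yz\notin T$, the two faces incident to $yz$. It is connected, because the
tree $T$ does not separate the plane. The edge of $T^*$ that crosses $yz$ is the
only one that crosses the cycle of $T+yz$, so its removal separates the faces
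inside this cycle from those outside. Hence $T^*$ is a tree. Attach every vertex
of $G$ to $T^*$ as a leaf, at one of its incident faces. Now $T^*$ has $O(n)$
nodes and maximum degree at most $6$.

Each edge $e$ of $T^*$ has two root paths that together meet every path of $G$
whose ends lie on different sides of $T^*-e$. If $e$ attaches the leaf $y$, take
the root path to $y$ twice. If $e$ crosses $yz$, take the root paths to $y$ and
to $z$. They cover the vertices of the cycle of $T+yz$. A path as above has one
end inside or on this cycle and the other end outside or on it, so it meets the
cycle.

We process $T^*$ recursively. Given a subtree with $m\ge2$ nodes, delete the edge
$e$ from a centroid to its largest branch, which has between $(m-1)/6$ and $m/2$
nodes. Let $A$ and $B$ be the sets of vertices of $G$ in the two resulting
subtrees. Record them as a split, with the root paths of $e$, and recurse on both
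subtrees. A call takes $O(m)$ time, there is one split per edge of $T^*$, and the
depth is $O(\log n)$. This gives the time bound and (a). For (b), take the last
call whose subtree contains all of $X$. \qed
\end{proof}

\subsection{Approximate all distances}

For every split, every $p\in S$ and every $u\in U$, let $\ell_U(u,p)$ be $1$ plus
the distance, in the induced subgraph $G[U]$, from $u$ to the set
$\{w\in U:\pi(w)=p\}$. It is $\infty$ if no vertex of this set is reachable. For
fixed $U$ and $p$, one run of Dijkstra's algorithm from this set finds all these
values. Put $\est(u,u)=0$, and for $u\ne v$ put
\[
\est(u,v)=\min\big(\ell_U(u,p)+\ell_U(v,p)\big),
\]
where the minimum is over all splits with $u,v\in U$ and all their portals
$p\in S$. Although it is assembled from distances inside pieces, $\est$
approximates distances in the whole graph.

\begin{lemma}\label{lem:est}
For all vertices $u,v$ we have $\delta(u,v)\le\est(u,v)\le\delta(u,v)+2$.
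\end{lemma}
\begin{proof}
Let $u\ne v$. By~\eqref{eq:portal} we always have $\ell_U(u,p)\ge\delta(u,p)$, so
the lower bound is the triangle inequality. For the upper bound, apply
Lemma~\ref{lem:split}(b) to the vertex set of a shortest $u$-to-$v$ path. In the
resulting split, the path lies in $G[U]$ and visits both $A$ and $B$, so it
contains a vertex $w\in P\cup Q$. For $p=\pi(w)\in S$, its two parts show that
$\ell_U(u,p)\le\delta(u,w)+1$ and $\ell_U(v,p)\le\delta(w,v)+1$. These bounds add
up to $\delta(u,v)+2$. \qed
\end{proof}

\subsection{Approximate the largest distance across a split}

Fix a split. The \emph{profile} of a vertex $u\in U$ is the integer vector $f_u$
with entries $f_u(p)=\lceil\est(u,p)\rceil$ for $p\in S$. By Lemma~\ref{lem:est},
\begin{equation}\label{eq:profile}
\delta(u,p)\le f_u(p)<\delta(u,p)+3 .
\end{equation}
For $u\in A$ and $v\in B$, let $D(u,v)=\min_{p\in S}\big(f_u(p)+f_v(p)\big)$.

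\begin{lemma}\label{lem:across}
For all $u\in A$ and $v\in B$ we have $\delta(u,v)\le D(u,v)\le\delta(u,v)+8$.
\end{lemma}
\begin{proof}
The lower bound follows from~\eqref{eq:profile} and the triangle inequality. A
shortest $u$-to-$v$ path contains a vertex $w\in P\cup Q$. For $p=\pi(w)$ we get
$\delta(u,p)+\delta(v,p)\le\delta(u,v)+2$ from~\eqref{eq:portal}, and
\eqref{eq:profile} adds at most $6$. \qed
\end{proof}

The algorithm returns the maximum $d'$ of $D(u,v)$ over all splits and all
$u\in A$, $v\in B$. By Lemma~\ref{lem:split}(b), two vertices at distance $d$ lie
on opposite sides of some split. Lemma~\ref{lem:across} therefore gives
$d\le d'\le d+8$, as required.

Since $D(u,v)$ depends only on $f_u$ and $f_v$, we compute the maximum for a split
by sorting the profiles of each side, discarding repetitions, and trying all
remaining pairs. The next lemma shows that few pairs remain.

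\begin{lemma}\label{lem:count}
A split has at most $2^{14k+6}$ distinct profiles.
\end{lemma}
\begin{proof}
Let $p,q$ be portals on $P$, with $p$ before $q$, and let
$j=\lambda(q)-\lambda(p)\ge1$. Then $\delta(p,q)\le j+1$, so
by~\eqref{eq:profile},
\[
f_u(p)<\delta(u,p)+3\le\delta(u,q)+j+4\le f_u(q)+5j .
\]
In other words, the integers $f_u(p)+5\lambda(p)$ strictly increase along $P$.
They lie in $\{0,\dots,7k+2\}$, and a strictly increasing sequence is determined
by its set of values. So there are at most $2^{7k+3}$ possibilities for the
entries of $f_u$ on $P$. The same holds for $Q$. \qed
\end{proof}

\subsection{Running time}

Consider a split with $|U|=m$. The graph $G[U]$ has $O(m)$ edges, and we extract
$G[A]$ and $G[B]$ from it in $O(m)$ time. The $O(k)$ runs of Dijkstra's algorithm
on $G[U]$ take $O(km\log n)$ time. We do this for all splits first.

The splits whose pieces contain two given vertices form a path down from the root
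of the recursion, so one value of $\est$ can then be evaluated in $O(k\log n)$
time. Computing and sorting the $m$ profiles of a split thus takes
$O(k^2m\log n)$ time. By Lemma~\ref{lem:count}, trying all pairs of distinct
profiles takes $2^{O(k)}$ time.

By Lemma~\ref{lem:split} there are $O(n)$ splits, and the sizes of their pieces
sum to $O(n\log n)$. The total time is
\[
O\big(k^2n\log^2n+n\cdot2^{O(k)}\big)
=O\big(n\log^2n/\varepsilon^2+n\cdot2^{O(1/\varepsilon)}\big),
\]
which proves Theorem~\ref{thm:main}.

\section{Concluding Remarks}

The error does not grow with the depth of the recursion, because
Lemma~\ref{lem:est} reroutes a shortest path only once, at the first split that
cuts it. This is why one set of portals is enough.

The same computation approximates all eccentricities. For a fixed vertex $u$, the
largest value of $D$ on a pair containing $u$ exceeds the eccentricity of $u$ by
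at most $8$, and that eccentricity is at least $k/2$. Finally, the exponential
term in the running time comes only from Lemma~\ref{lem:count}. For a polynomial
dependence on $1/\varepsilon$, at the price of further tools,
see~\cite{CS,LP,Wlodarczyk}.

\end{document}
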